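\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Plog}{\mathcal P_{\log}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\diag}{diag}
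\numberwithin{equation}{section}

\begin{document}

\title{A continuity theorem for the Dunkl transform at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue of L\'evy's continuity theorem for random $N$--tuples of eigenvalues in the regime $\beta N\to2\ga$. Convergence of the empirical measures and of their logarithmic moments is equivalent to two pointwise conditions on the symmetric Dunkl transform, which involve only two of its variables. No tail assumption is made, and the logarithmic moment cannot be left out. This extends the Law of Large Numbers of Benaych-Georges, Cuenca, and Gorin from exponentially decaying measures to arbitrary probability measures. The proof rests on a factorization inequality for multivariate Bessel functions, uniform in the spectrum and in $\beta$, which comes from an exact computation of maximal correlations in the $\beta$--corners process. Applications include sums of matrices with heavy-tailed spectra and corners of matrices with an arbitrary limiting spectrum.
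\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

There are two classical ways to extract a limit theorem from a Fourier transform. One can study its Taylor coefficients at the origin, which is the method of moments. Or one can study its values and invoke L\'evy's continuity theorem. The second way applies to all probability measures, and it is the one that leads to stable laws.

For the eigenvalues of $N\times N$ random matrices at inverse temperature $\beta=2\theta$, the place of the Fourier transform is taken by the symmetric Dunkl transform, also called the Bessel generating function (BGF). Benaych-Georges, Cuenca, and Gorin \cite{BCG} developed the first of the two methods in the high-temperature regime
\begin{equation}\label{eq_regime}
N\to\infty,\qquad \theta\to0,\qquad \theta N\to\ga\in(0,\infty).
\end{equation}
Their main result, \cite[Theorem 3.8]{BCG}, concerns exponentially decaying laws. For these, the empirical measures converge in the sense of moments exactly when the pure derivatives of the logarithm of the BGF at the origin converge and all the mixed ones tend to zero. A footnote in \cite[Section 2.3]{BCG} suggests that the tail restriction may be removable.

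Here we develop the second method. Theorem \ref{thm_main} is a necessary and sufficient criterion for the Law of Large Numbers (LLN) which applies to every sequence of probability measures and uses the BGF in two variables only. Its source is the following inequality for the multivariate Bessel function $B_a$. For all $\theta>0$, $N\ge2$, $k\le N$, $a\in\R^N$, and real $t_1,\dots,t_k$,
\begin{equation}\label{eq_factorization}
\Bigl|B_a(\ii t_1,\dots,\ii t_k,0^{N-k};\theta)-\prod_{j=1}^kB_a(\ii t_j,0^{N-1};\theta)\Bigr|\le\sqrt{\frac{k(k-1)}{2(N-1)(N-k+1)}}.
\end{equation}
The right-hand side is free of $a$, $t$, and $\theta$, and it tends to zero whenever $k=o(N)$.

We also obtain the following results.
\begin{itemize}
\item A criterion for convergence of the empirical measures to a random limit, see Theorem \ref{thm_random}.
\item A stronger form of the moment criterion of \cite{BCG} for probability measures. Finite moments replace exponential decay, and among the mixed derivatives only $\pa_1^l\pa_2^l$ need to be checked, see Theorem \ref{thm_moments}.
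\item The LLN for sums of matrices under a logarithmic moment condition, and a necessary and sufficient condition for the LLN for ergodic measures, see Theorem \ref{thm_addition} and Corollary \ref{cor_ergodic}.
\item An extension of the $(\tau,\ga)$--projection map to all probability measures on $\R$, as asked for in \cite[Section 4.5]{BCG}, together with the corresponding LLN, see Theorem \ref{thm_projection}.
\end{itemize}

\subsection{Addition of matrices with heavy-tailed spectra}

We illustrate the criterion on matrix addition. For deterministic $N$--tuples $a$ and $b$, the $\theta$--sum $c=a+_\theta b$ is defined by
\begin{equation}\label{eq_sum}
\E B_c(x;\theta)=B_a(x;\theta)B_b(x;\theta),\qquad x\in\C^N.
\end{equation}
At $\theta=\frac12,1,2$ this describes the spectrum of a sum of independent invariant matrices. For general $\theta$ the symbol $\E$ stands for the pairing with a compactly supported generalized function, see \cite{Tri} and \cite[Section 1.2]{BCG}. Its positivity is conjectured, and we neither prove nor use this conjecture. For random $a$ and $b$ we first take the pairing and then average over $a$ and $b$.

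Put $\ell(x)=\frac12\ln(1+x^2)$, and let $\Plog$ be the set of probability measures $\rho$ on $\R$ with $\int\ell\,d\rho<\infty$. Convergence in $\Plog$ means weak convergence together with convergence of the integrals of $\ell$. Mergny \cite{M} recently proved that the $\ga$--convolution $\boxplus_\ga$ of \cite{BCG,MP} is a well-defined operation on $\Plog$; his result is stated in Section \ref{sec_MK}. We show that this operation governs $\theta$--addition on the whole of $\Plog$.

\begin{thm}\label{thm_addition}
Let $a(N)$ and $b(N)$ be independent random $N$--tuples whose empirical measures converge in $\Plog$, in probability, to deterministic measures $\rho^a$ and $\rho^b$. Put $c(N)=a(N)+_\theta b(N)$ and $\rho=\rho^a\boxplus_\ga\rho^b$. In the regime \eqref{eq_regime}, for all $k\ge1$ and $z_1,\dots,z_k\in\C\setminus\R$,
\begin{equation}\label{eq_addition}
\E\prod_{j=1}^k\prod_{i=1}^N\bigl(z_j-c_i(N)\bigr)^{-\theta}\longrightarrow\prod_{j=1}^k\exp\Bigl(-\ga\int\ln(z_j-x)\,\rho(dx)\Bigr).
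\end{equation}
If $c(N)$ can be realized as a random $N$--tuple, then its empirical measure converges to $\rho$ in $\Plog$, in probability.
\end{thm}

The counterpart \cite[Theorem 1.5]{BCG} requires exponential tails and convergence of all moments. In \eqref{eq_addition} the moments are replaced by powers of the characteristic polynomial.

\subsection{Law of Large Numbers through the Dunkl transform}

For a random $N$--tuple $a(N)$ and real $t_1,\dots,t_k$ set
\begin{equation}\label{eq_Phi}
\Phi_N(t_1,\dots,t_k)=\E B_{a(N)}(\ii t_1,\dots,\ii t_k,0^{N-k};\theta).
\end{equation}
The principal case of Theorem \ref{thm_main} says that in the regime \eqref{eq_regime} the following are equivalent.
\begin{enumerate}
\item For some function $\phi$, continuous at $0$, we have $\Phi_N(t)\to\phi(t)$ and $\Phi_N(t,-t)\to|\phi(t)|^2$ for all $t\in\R$.
\item The empirical measures of $a(N)$ converge in $\Plog$, in probability, to a deterministic measure.
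\end{enumerate}
The full theorem also describes the discontinuous limits $\phi$.

The criterion of \cite{BCG} has been extended in several directions. Xu \cite{X1} treated rectangular matrices, Cuenca and Do\l\k{e}ga \cite{CD} discrete particles, and Cuenca and Xu \cite{CX} fixed temperature. Yao \cite{Y} generalized the high-temperature equivalence and covered other regimes and root systems. Most recently, Xu \cite{X2} characterized the Central Limit Theorem. All these criteria match Taylor coefficients with moments, so they do not reach limits such as the Cauchy law.

The closest work on heavy tails is by Zhang \cite[Theorems 1.1 and 1.2]{Z}. Following the link with the Markov--Krein transform found in \cite{MP,BCG}, he computed the limit of the one-variable function $\Phi_N(t)$. He assumes that $\ga>1$ and that the empirical measures converge in a Wasserstein-type distance, with an exponential moment bound on that distance in the random case. Theorem \ref{thm_main} gives this limit for all $\ga>0$ under a necessary and sufficient hypothesis. The converse direction needs more than one variable, see Section \ref{sec_appendix}, and this is where \eqref{eq_factorization} enters.

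In one respect \cite[Theorem 3.8]{BCG} remains broader: it also allows compactly supported generalized functions. Our criteria are for probability measures, and their proofs use positivity. For this reason \eqref{eq_addition} requires an additional argument.

\subsection{Connection to finite de Finetti theorems}

The function $B_a$ is the Laplace transform of an exchangeable vector, which at $\theta=\frac12,1,2$ is the diagonal of a uniformly random matrix with spectrum $a$. Thus \eqref{eq_factorization} is a finite de Finetti theorem in the spirit of Diaconis and Freedman \cite{DF}. At $\theta=0$ the vector is a random permutation of $a$, and a bound of order $k/N$ is due to Bobkov \cite{Bob}. For fixed $\theta$, asymptotic factorization of $B_a$ under hypotheses on $a$ appears in \cite{OV,AN,C}.

We prove \eqref{eq_factorization} by diagonalizing one step of the $\theta$--corners process in orthogonal polynomials on the simplex. At $\theta=\frac12$ the resulting operator is the Funk transform, which averages a function on the sphere over equators. Similar eigenvalue computations, followed by induction on $N$, were used for the Kac walk by Carlen, Carvalho, and Loss \cite{CCL}. Correlation operators for Dirichlet measures which are diagonal in orthogonal polynomials were studied by Griffiths and Span\`o \cite{GS}. To our knowledge, the identity of Proposition \ref{prop_funk} and the inequality \eqref{eq_factorization} are new for general $\theta$.

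\section{Bessel generating functions}

This section collects known facts. The parameter $\theta>0$ is arbitrary, and all powers and logarithms are principal.

\subsection{Dirichlet averages}

The Dirichlet law $\Dir(\beta_1,\dots,\beta_N)$ has density proportional to $\prod v_i^{\beta_i-1}$ on the simplex $v_i>0$, $\sum v_i=1$. We write $\Dir_N(\theta)$ when all parameters equal $\theta$. We also write $c\cdot v=\sum c_iv_i$ and $c^{-1}=(c_1^{-1},\dots,c_N^{-1})$. The next statement is Euler's transformation for Dirichlet averages \cite{Car}.

\begin{lemma}\label{lem_euler}
Let $v\sim\Dir(\beta_1,\dots,\beta_N)$, $c_1,\dots,c_N>0$, and $p+q=\sum\beta_i$. Then
\[
\E(c\cdot v)^{-p}=\Bigl(\prod_{i=1}^Nc_i^{-\beta_i}\Bigr)\E(c^{-1}\cdot v)^{-q}.
\]
\end{lemma}
\begin{proof}
Substitute $u_i=c_iv_i/(c\cdot v)$, so that $c\cdot v=1/(c^{-1}\cdot u)$. This is a translation in the coordinates $\ln(v_i/v_N)$, hence it preserves the measure $dv/\prod v_i$. It turns $(c\cdot v)^{-p}\prod v_i^{\beta_i}$ into $(c^{-1}\cdot u)^{-q}\prod(u_i/c_i)^{\beta_i}$.
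\end{proof}

Taking $q=0$ and continuing analytically, we get for $w\sim\Dir_N(\theta)$
\begin{equation}\label{eq_dirichlet}
\E(c\cdot w)^{-\theta N}=\prod_{i=1}^Nc_i^{-\theta},\qquad\Re c_i>0.
\end{equation}

\subsection{Multivariate Bessel functions}

\begin{df}\label{df_corners}
The \emph{$\theta$--corners process} with top row $a=(a_1\le\dots\le a_N)$ is the Markov chain $y^N=a,y^{N-1},\dots,y^1$ of ordered tuples $y^m\in\R^m$ given by
\begin{equation}\label{eq_step}
\prod_{j=1}^{m-1}(z-y^{m-1}_j)=\sum_{i=1}^mw_i\prod_{j\ne i}(z-y^m_j),
\end{equation}
with a new independent vector $w\sim\Dir_m(\theta)$ at each step.
\end{df}

Consecutive rows interlace, and they depend continuously on $a$. By the Dixon--Anderson change of variables \cite{And}, this is the process defined through a density in \cite[Section 2.2]{BCG}; see also \cite{AN}. Its \emph{diagonal entries} and the \emph{multivariate Bessel function} are
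\[
\xi_m=\sum_{i=1}^my^m_i-\sum_{i=1}^{m-1}y^{m-1}_i,\qquad B_a(x;\theta)=\E\exp(x_1\xi_1+\dots+x_N\xi_N).
\]
The function $B_a(x;\theta)$ extends to an entire function of $(a,x)$, symmetric in $a$ and in $x$, see \cite[Section 2.2]{BCG}. We usually drop $\theta$ from the notation. Symmetry in $x$ means that $(\xi_1,\dots,\xi_N)$ is exchangeable. Comparing the coefficients of $z^{N-2}$ in \eqref{eq_step} at $m=N$ gives $\xi_N=a\cdot w$. Hence every $\xi_m$ has the law of $a\cdot w$, and
\[
\phi_a(t):=B_a(\ii t,0^{N-1})=\E e^{\ii t\,a\cdot w},\qquad w\sim\Dir_N(\theta).
\]
Since $|B_a(\ii x)|\le1$ for real $x$, the functions $\Phi_N$ of \eqref{eq_Phi} exist for every law of $a(N)$. They are the characteristic functions of $(\xi_1,\dots,\xi_k)$ in the corners process with random top row $a(N)$.

\subsection{The Markov--Krein transform}\label{sec_MK}

For $\rho\in\Plog$ and $\ga>0$ define
\[
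\Psi^\ga_\rho(s)=\exp\Bigl(-\ga\int\ln(s-\ii x)\,\rho(dx)\Bigr),\qquad\Re s>0.
\]
By \cite{CR,LR}, there is a unique probability measure $\M_\ga\rho$ with $\int(s-\ii x)^{-\ga}\,\M_\ga\rho(dx)=\Psi^\ga_\rho(s)$ for all such $s$. We denote its characteristic function by $\phi^\ga_\rho$. The Gamma integral turns the defining relation into
\begin{equation}\label{eq_laplace}
\Psi^\ga_\rho(s)=\frac1{\Gamma(\ga)}\int_0^\infty t^{\ga-1}e^{-st}\phi^\ga_\rho(t)\,dt.
\end{equation}
The function $\phi^\ga_\rho$ determines $\rho$, because the logarithmic derivative of $\Psi^\ga_\rho$ gives the Stieltjes transform of $\rho$. By \eqref{eq_dirichlet},
\begin{equation}\label{eq_rank_one}
\phi_a=\phi^{\theta N}_\rho\qquad\text{for}\quad\rho=\frac1N\sum_{i=1}^N\delta_{a_i}.
\end{equation}
Finally, the main theorem of \cite{M} states that for any $\rho^a,\rho^b\in\Plog$ there is a unique $\rho\in\Plog$ with $\phi^\ga_\rho=\phi^\ga_{\rho^a}\phi^\ga_{\rho^b}$. This measure is $\rho^a\boxplus_\ga\rho^b$. We use this result only in Theorem \ref{thm_addition}.

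\section{Statements of the Main Results}

In Sections \ref{sec_LLN} and \ref{sec_variants} all limits are taken in the regime \eqref{eq_regime}. The statements and proofs are unchanged if the number of particles runs through any sequence tending to infinity.

\subsection{Law of Large Numbers without tail assumptions}\label{sec_LLN}

For each $N$ let $\mu_N$ be an arbitrary probability measure on $N$--tuples $a_1\le\dots\le a_N$. Let $a(N)$ have law $\mu_N$, and put $\rho_N=\frac1N\sum_i\delta_{a_i(N)}$.

\begin{df}[Weak LLN]\label{df_LLN}
The sequence $\{\mu_N\}$ \emph{satisfies a weak LLN} with limit $\rho\in\Plog$ and \emph{defect} $L\in[0,\infty)$ if, in probability,
\begin{equation}\label{eq_LLN}
\rho_N\to\rho\ \text{ weakly}\qquad\text{and}\qquad\int\ell\,d\rho_N\to\int\ell\,d\rho+L.
\end{equation}
\end{df}

The defect is the part of the logarithmic moment that escapes to infinity. Zero defect means convergence in $\Plog$.

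\begin{df}[Fourier--appropriateness]\label{df_appropriate}
The sequence $\{\mu_N\}$ is \emph{Fourier--appropriate} if there is a function $\phi:(0,\infty)\to\C$, not almost everywhere zero, such that for almost every $t>0$
\begin{enumerate}[label=(\alph*)]
\item $\Phi_N(t)\to\phi(t)$,
\item $\Phi_N(t,-t)\to|\phi(t)|^2$.
\end{enumerate}
\end{df}

\begin{thm}[Continuity theorem at high temperature]\label{thm_main}
A sequence of probability measures $\{\mu_N\}$ satisfies a weak LLN if and only if it is Fourier--appropriate. In that case $\phi=e^{-\ga L}\phi^\ga_\rho$ almost everywhere, and for every $k$
\begin{equation}\label{eq_main}
\Phi_N(t_1,\dots,t_k)\longrightarrow\prod_{j=1}^ke^{-\ga L}\phi^\ga_\rho(t_j)
\end{equation}
locally uniformly on $(\R\setminus\{0\})^k$. If $L=0$, the convergence is locally uniform on $\R^k$.
\end{thm}

\begin{remark}
Unlike in L\'evy's theorem, $\phi$ is not required to be continuous at the origin. A jump there records the defect and does not spoil the weak convergence of $\rho_N$.
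\end{remark}

\subsection{Random limits and convergence of moments}\label{sec_variants}

The space $\Plog$ is Polish, being the $1$--Wasserstein space over $\R$ with the metric $\ln(1+|x-y|)$.

\begin{thm}\label{thm_random}
The measures $\rho_N$ converge in distribution in $\Plog$ to a random measure $\rho$ if and only if $\Phi_N(t_1,\dots,t_k)$ converges pointwise on $\R^k$ for every $k$ and the limit for $k=1$ is continuous at $0$. The limits are then $\E\prod_{j=1}^k\phi^\ga_\rho(t_j)$.
\end{thm}

Put $p_k^N=\int x^k\rho_N(dx)$. As in \cite{BCG}, the \emph{LLN in the sense of moments} means that there are numbers $m_k$ with $\E[p^N_{k_1}\cdots p^N_{k_s}]\to m_{k_1}\cdots m_{k_s}$ for all $s$ and $k_1,\dots,k_s$.

\begin{thm}\label{thm_moments}
Suppose that each $\mu_N$ has finite moments of all orders. The LLN in the sense of moments holds if and only if there are numbers $\kappa_l$ such that for every $l\ge1$
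\begin{equation}\label{eq_two_conditions}
\pa_1^l\ln\Phi_N(0)\to\ii^l(l-1)!\,\kappa_l\qquad\text{and}\qquad\pa_1^l\pa_2^l\ln\Phi_N(0,0)\to0.
\end{equation}
In that case all mixed derivatives of $\ln\Phi_N$ at the origin tend to $0$, and $\kappa_l$ are the $\ga$--cumulants of $\{m_k\}$ in the sense of \cite{BCG}.
\end{thm}

Theorems \ref{thm_main}, \ref{thm_random}, and \ref{thm_moments} are proved in Section \ref{sec_proof_LLN}.

\subsection{Factorization of multivariate Bessel functions}

The next two theorems hold for all $\theta>0$, $N\ge2$, and deterministic $a\in\R^N$. For complex random variables we write $\Var X=\E|X-\E X|^2$.

\begin{thm}[Maximal correlation of diagonal entries]\label{thm_correlation}
Let $1\le k<N$, and let $F=f(\xi_1,\dots,\xi_k)$ and $G=g(\xi_{k+1})$ be square-integrable. Then
\[
\bigl|\E[FG]-\E F\,\E G\bigr|^2\le\frac{k}{(N-1)(N-k)}\,\Var F\,\Var G.
\]
\end{thm}

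The constant is optimal for every $\theta$ and every non-constant $a$. Indeed, $\sum\xi_m$ is deterministic, so $\Cov(\xi_1,\xi_2)=-\Var\xi_1/(N-1)$. Hence equality holds for $F=\xi_1+\dots+\xi_k$ and $G=\xi_{k+1}$.

\begin{thm}\label{thm_factorization}
The inequality \eqref{eq_factorization} holds for all $1\le k\le N$ and $t_1,\dots,t_k\in\R$.
\end{thm}

Both theorems are proved in Section \ref{sec_proof_correlation}, independently of Sections \ref{sec_applications} and \ref{sec_proof_LLN}.

\section{Applications}\label{sec_applications}

\subsection{$\ga$--convolution on $\Plog$}

To avoid the positivity conjecture we use the product formula with a factor of rank one. Formulas of this type are known, see the Pieri integral formula in \cite{C}. We include a proof of the version that we need. It uses two facts from \cite[Sections 4 and 6]{OO} on the Jack polynomials $P_\la$ with parameter $\theta$.
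\begin{enumerate}[label=(J\arabic*)]
\item If $\la$ has fewer than $n$ parts, then $\E[P_\la(y^{n-1})\mid y^n]/P_\la(1^{n-1})=P_\la(y^n)/P_\la(1^n)$.
\item If $\eps\to0^+$ and $\eps\la\to c\in\R^N$, then $P_\la(e^{\eps x_1},\dots,e^{\eps x_N})/P_\la(1^N)\to B_c(x)$ locally uniformly in $x$.
\end{enumerate}

\begin{lemma}\label{lem_pieri}
Let $c,x\in\R^N$, $t\in\R$, $w\sim\Dir_N(\theta)$, and $v=(\sqrt{w_1},\dots,\sqrt{w_N})^{\mathsf T}$. Let $x'$ be the spectrum of $\diag(x)+tvv^{\mathsf T}$. Then $\E B_c(\ii x')=B_c(\ii x)\,\phi_c(t)$.
\end{lemma}
\begin{proof}
For $y\in\R^N$ and $u\in\R$, let $y(u,w)$ be the roots of the polynomial
\[
\prod_{i=1}^N(z-y_i)\cdot\Bigl(1+u\sum_{i=1}^N\frac{w_iy_i}{z-y_i}\Bigr).
\]
Fix $\la$ with at most $N$ parts. Then $f_y(u)=\E_wP_\la(y(u,w))$ is a polynomial in $u$, and $f_{1^N}(u)=P_\la(1-u,1^{N-1})$.

For $M\ge1$, the step \eqref{eq_step} takes the row $(y,0^M)$ to $(y(u,w),0^{M-1})$, where $u\sim\mathrm{Beta}(\theta N,\theta M)$ is independent of $w$. Zero variables can be deleted from $P_\la$. So (J1) gives $\E_uf_y(u)=C_MP_\la(y)$ with $C_M$ independent of $y$. Consequently, the polynomial
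\[
q(u)=f_y(u)P_\la(1^N)-P_\la(y)P_\la(1-u,1^{N-1})
\]
satisfies $\int_0^1q(u)u^{\theta N-1}(1-u)^{\theta M-1}du=0$ for all $M\ge1$. Polynomials in $(1-u)^\theta$ are dense in $C[0,1]$, so $q$ is identically zero.

Now take $y_i=1+\eps x_i$ and $u=-\eps t$. Then $y(u,w)=1+\eps x'+o(\eps)$, uniformly in $w$. Divide $q(u)=0$ by $P_\la(1^N)^2$ and apply (J2). This gives $\E B_c(x')=B_c(x)B_c(t,0^{N-1})$ when all $c_i\ge0$, and then for all $c$ by analyticity. Replacing $(x,t)$ by $(\zeta x,\zeta t)$ with real $\zeta$ replaces $x'$ by $\zeta x'$. Both sides are entire in $\zeta$, so we may set $\zeta=\ii$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_addition}]
Let $\Phi^a_N$ and $\Phi^b_N$ be the transforms of $a(N)$ and $b(N)$. By Theorem \ref{thm_main}, their product tends to $\prod_j\phi^\ga_\rho(t_j)$ locally uniformly on $\R^k$. If $c(N)$ is a random $N$--tuple, this product is its transform, and the last claim follows from the other direction of Theorem \ref{thm_main}.

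We turn to \eqref{eq_addition}. Fix real $t_1,\dots,t_k$. We claim that there is a bounded random vector $X\in\R^k$, with law depending on $N$ but not on $c$, such that
\begin{equation}\label{eq_linearization}
\prod_{j=1}^k\phi_c(t_j)=\E_XB_c(\ii X,0^{N-k}),\qquad X\to(t_1,\dots,t_k)\ \text{ in probability as }N\to\infty.
\end{equation}
For $k=1$ take $X=t_1$. To pass from $k$ to $k+1$, apply Lemma \ref{lem_pieri} with $x=(X,0^{N-k})$ and $t=t_{k+1}$. Let $\tilde v$ be the normalized projection of $v$ onto the last $N-k$ coordinates. The symmetric matrices $\diag(x)+tvv^{\mathsf T}$ and $\diag(x)+t\tilde v\tilde v^{\mathsf T}$ have ranges inside the span of $e_1,\dots,e_k,\tilde v$. On this span the second matrix has eigenvalues $X_1,\dots,X_k,t$. The two matrices differ in norm by $|t|(w_1+\dots+w_k)^{1/2}$, and $\E(w_1+\dots+w_k)=k/N$. Weyl's inequality completes the induction.

The expectation in \eqref{eq_linearization} converges in $C^\infty(\R^N)$ as a function of $c$, so it commutes with the pairing in \eqref{eq_sum}. Thus the pairing of $\prod_j\phi_c(t_j)$ with $a+_\theta b$ has modulus at most $1$. Averaging over $a$ and $b$, we obtain
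\begin{equation}\label{eq_sum_products}
\E\prod_{j=1}^k\phi_{c(N)}(t_j)=\E_X\bigl[\Phi^a_N(X)\Phi^b_N(X)\bigr]\longrightarrow\prod_{j=1}^k\phi^\ga_\rho(t_j).
\end{equation}
Write a non-real $z$ as $-\ii\sigma s$ with $\sigma=\pm1$ and $\Re s>0$. By \eqref{eq_laplace} and \eqref{eq_rank_one},
\[
\prod_{i=1}^N(z-c_i)^{-\theta}=\frac{e^{\ii\pi\sigma\theta N/2}}{\Gamma(\theta N)}\int_0^\infty t^{\theta N-1}e^{-st}\phi_c(\sigma t)\,dt.
\]
This integral also converges in $C^\infty(\R^N)$, since the derivatives of $\phi_c(t)$ of order $n$ in $c$ are bounded by $|t|^n$. Multiply $k$ such integrals and take $\E$ inside. Then \eqref{eq_sum_products}, dominated convergence, and \eqref{eq_laplace} give \eqref{eq_addition}.
\end{proof}

\subsection{Ergodic measures and stable laws}

The ergodic measures of \cite{OV,AN} are indexed by $\delta_1\in\R$, $\delta_2\ge0$, and a square-summable real sequence $\{\alpha_i\}$. In the normalization of \cite[Section 4.4]{BCG}, their $N$--particle rows have $\Phi_N(t_1,\dots,t_k)=\prod_j\mathcal F(\ii t_j)$, where
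\[
\mathcal F(z)=\exp\Bigl(\delta_1z+\frac{\delta_2}{2\theta}z^2\Bigr)\prod_{i\ge1}e^{-\alpha_iz}\Bigl(1-\frac{\alpha_iz}\theta\Bigr)^{-\theta}.
\]
Here condition (b) of Definition \ref{df_appropriate} follows from (a), so Theorem \ref{thm_main} gives the following.

\begin{corollary}\label{cor_ergodic}
Let the parameters depend on $N$ arbitrarily. In the regime \eqref{eq_regime}, the $N$--particle rows satisfy a weak LLN if and only if $\mathcal F(\ii t)$ converges for almost every $t>0$ to a function that is not almost everywhere zero.
\end{corollary}

The sufficient condition in \cite{BCG} is uniform convergence of $\ln\mathcal F$ in a complex neighborhood of $0$. It fails in the next example.

\begin{exam}
Fix $0<p<2$, put $\delta_1=\delta_2=0$, and let $\{\alpha_i\}$ consist of the numbers $\pm\theta(j\theta)^{-1/p}$, $j\ge1$. By convergence of Riemann sums,
\[
\mathcal F(\ii t)=\prod_{j\ge1}\bigl(1+t^2(j\theta)^{-2/p}\bigr)^{-\theta}\longrightarrow e^{-C_p|t|^p},\qquad C_p=\int_0^\infty\ln(1+u^{-2/p})\,du.
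\]
Hence the empirical measures converge to a measure $\rho$ for which $\M_\ga\rho$ is symmetric $p$--stable. For $p=1$ we have $C_1=\pi$ and $\Psi^\ga_\rho(s)=(s+\pi)^{-\ga}$. So $\rho$ is the Cauchy law of scale $\pi$, for every $\ga$.
\end{exam}

\subsection{Projections of arbitrary measures}

The following theorem was proved in \cite[Section 4.5]{BCG} for uniformly bounded deterministic spectra.

\begin{thm}\label{thm_projection}
Fix $\ga>0$ and $\tau>1$. There is a map $\Pi_{\tau,\ga}$ from the set of all probability measures on $\R$ to itself with the following property. Suppose that in the regime \eqref{eq_regime} the measures $\rho_N$ converge weakly, in probability, to a deterministic $\rho$. Then the empirical measure of row $\lfloor N/\tau\rfloor$ of the $\theta$--corners process with top row $a(N)$ converges weakly, in probability, to $\Pi_{\tau,\ga}\rho$. The map preserves $\Plog$, and on this set it is determined by
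\begin{equation}\label{eq_projection}
\M_{\ga/\tau}(\Pi_{\tau,\ga}\rho)=\M_\ga\rho.
\end{equation}
\end{thm}

We need a substitute for the rank inequality for Hermitian matrices. Put $n_a(z)=\#\{i:a_i\le z\}$.

\begin{lemma}\label{lem_coupling}
Let $a,\tilde a$ be ordered $N$--tuples and $r\in\Z_{\ge0}$. If $n_a\ge n_{\tilde a}-r$ on $\R$, then the two corners processes can be coupled so that $n_{y^m}\ge n_{\tilde y^m}-r$ on $\R$ for all $m$.
\end{lemma}
\begin{proof}
It is enough to treat one step, and we may assume $r<N$. The hypothesis gives $a_i\le\tilde a_{i+r}$ for $i\le N-r$. In \eqref{eq_step}, attach the same weight $w_i$ to $a_i$ and to $\tilde a_{i+r}$, with indices taken modulo $N$. Call the new rows $b$ and $\tilde b$. By right-continuity it suffices to consider $z$ outside all four rows.

Put $S(z)=\sum_iw_i/(z-a_i)=\prod_j(z-b_j)/\prod_i(z-a_i)$. Interlacing and a count of signs give
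\[
n_b(z)=n_a(z)-\mathbf 1_{S(z)>0},
\]
and likewise for $\tilde b$ and $\tilde S$. If $n_a(z)>n_{\tilde a}(z)-r$, the claim follows at once. Suppose that $n_a(z)=n_{\tilde a}(z)-r$. For $i\le N-r$ the points $a_i\le\tilde a_{i+r}$ lie on the same side of $z$. For $i>N-r$ we have $\tilde a_{i+r-N}<z<a_i$. Hence $S(z)\le\tilde S(z)$ term by term, and again $n_b(z)\ge n_{\tilde b}(z)-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_projection}]
Put $m=\lfloor N/\tau\rfloor$, so that $\theta m\to\ga/\tau$.

\smallskip
{\bf Step 1.} Suppose that $\rho_N\to\rho$ in $\Plog$, in probability. By the Markov property, $y^m$ and $a(N)$ have the same transforms in one and in two variables. Apply Theorem \ref{thm_main} first to $a(N)$ and then to $y^m$. We find that $y^m$ satisfies a weak LLN with zero defect, and that its limit solves \eqref{eq_projection}. Every $\rho\in\Plog$ arises in this way, for instance from i.i.d.\ samples. This defines $\Pi_{\tau,\ga}$ on $\Plog$.

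\smallskip
{\bf Step 2.} Let $\rho$ be arbitrary. For $R=1,2,\dots$, let $a^R(N)$ and $\rho^R$ be the images of $a(N)$ and $\rho$ under $x\mapsto\max(-R,\min(x,R))$. Step 1 applies to $a^R(N)$. Let $H^R$ be the distribution function of $\Pi_{\tau,\ga}\rho^R$, and put $H_N=n_{y^m}/m$ and $\eps_R=\rho(|x|\ge R)$.

The counting functions of $a(N)$ and $a^R(N)$ differ by at most $r=N\rho_N(|x|\ge R)$, and $r/m\le\tau\eps_R+o(1)$ in probability. Apply Lemma \ref{lem_coupling} conditionally on $a(N)$, once in each direction. For every common continuity point $z$ of the functions $H^R$ and every $\delta>0$, we get
\[
\mathbb P\bigl(|H_N(z)-H^R(z)|>\tau\eps_R+\delta\bigr)\to0.
\]
It follows that $\sup_z|H^R(z)-H^{R'}(z)|\le\tau(\eps_R+\eps_{R'})$. So $H^R$ converges uniformly to a distribution function $H$, which depends only on $\rho,\tau,\ga$. Moreover, $H_N(z)\to H(z)$ in probability for a dense set of $z$. Define $\Pi_{\tau,\ga}\rho$ by $H$. On $\Plog$ this agrees with Step 1, by uniqueness of limits.
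\end{proof}

\section{Law of Large Numbers at high temperature}\label{sec_proof_LLN}

In this section we deduce the three criteria from Theorems \ref{thm_correlation} and \ref{thm_factorization}.

\subsection{Deterministic spectra}

\begin{prop}\label{prop_deterministic}
Let $\ga_N\to\ga>0$, let $\rho_N\in\Plog$ be deterministic, and put $\phi_N=\phi^{\ga_N}_{\rho_N}$.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq_LLN} holds, then $\phi_N\to e^{-\ga L}\phi^\ga_\rho$ locally uniformly on $\R\setminus\{0\}$, and locally uniformly on $\R$ when $L=0$.
\item If $\{\rho_N\}$ is tight and $\int\ell\,d\rho_N\to\infty$, then $\phi_N(t)\to0$ for all $t\ne0$.
\item Suppose that $\phi_N\to\phi$ almost everywhere on $(0,\infty)$, where $\phi$ is not almost everywhere zero. Then \eqref{eq_LLN} holds, with a pair $(\rho,L)$ determined by $\phi$.
\end{enumerate}
\end{prop}

Part (i) extends \cite[Theorem 1.1]{Z} on the imaginary axis. A version of (iii) in which $\phi$ is a characteristic function appears in \cite[Section 3.1]{M}.

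\begin{proof}
Write $\Psi_N=\Psi^{\ga_N}_{\rho_N}$. We may assume that $\ga/2\le\ga_N\le2\ga$.

(i) For $\Re s>0$ the function $x\mapsto\ln(s-\ii x)-\ell(x)$ is bounded and continuous. Therefore $\Psi_N(s)\to e^{-\ga L}\Psi^\ga_\rho(s)$, and
\[
\Psi_N'(s)=-\ga_N\Psi_N(s)\int\frac{\rho_N(dx)}{s-\ii x}
\]
converges as well. Take $s=1+\ii u$ and $h(x)=|s-\ii x|^{-1}\le1$. Let $\|h\|$ be the norm of $h$ in $L^{1+\ga_N}(\rho_N)$. Jensen's inequality gives $|\Psi_N(s)|=\exp(\ga_N\int\ln h\,d\rho_N)\le\|h\|^{\ga_N}$ and $\int h\,d\rho_N\le\|h\|$. Hence
\[
|\Psi_N'(1+\ii u)|\le\ga_N\int h^{1+\ga_N}d\rho_N\le2\ga\int\bigl(1+(u-x)^2\bigr)^{-\frac12-\frac\ga4}\rho_N(dx).
\]
The right-hand side is the convolution of a fixed bounded integrable function with a tight sequence of measures. So it is uniformly bounded, and its integral over $|u|>R$ tends to $0$ as $R\to\infty$, uniformly in $N$. It follows that $\Psi_N'(1+\ii u)$ converges in $L^1(du)$.

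Differentiating \eqref{eq_laplace} and inverting the Fourier transform, we get
\begin{equation}\label{eq_inversion}
t^{\ga_N}e^{-t}\phi_N(t)=-\frac{\Gamma(\ga_N)}{2\pi}\int_\R e^{\ii ut}\,\Psi_N'(1+\ii u)\,du,\qquad t>0.
\end{equation}
Thus $\phi_N$ converges locally uniformly on $(0,\infty)$. Since $|\phi_N|\le1$, we can pass to the limit in \eqref{eq_laplace}. Uniqueness for the Laplace transform identifies the limit as $e^{-\ga L}\phi^\ga_\rho$. Negative $t$ are handled by conjugation. When $L=0$, characteristic functions converge pointwise to a characteristic function, hence locally uniformly on $\R$.

(ii) Now $\Psi_N$ and $\Psi_N'$ tend to $0$ pointwise. The same bound gives $\Psi_N'(1+\ii u)\to0$ in $L^1(du)$, and \eqref{eq_inversion} applies.

(iii) By \eqref{eq_laplace} and dominated convergence, $\Psi_N(s)$ tends to the Laplace transform of $t^{\ga-1}\phi(t)/\Gamma(\ga)$. This transform is non-zero at some $s_0$ with $\Re s_0>0$. As $\ln|s_0-\ii x|-\ell(x)$ is bounded, the integrals $\int\ell\,d\rho_N$ are bounded, and $\{\rho_N\}$ is tight. So every subsequence has a further subsequence along which \eqref{eq_LLN} holds for some $\rho$ and $L$. Here $\rho\in\Plog$ and $L\ge0$ by Fatou's lemma. By (i), $\phi=e^{-\ga L}\phi^\ga_\rho$ almost everywhere. The right-hand side is continuous and equals $e^{-\ga L}$ at $0$. Thus $\phi$ determines $L$ and then $\rho$, so the whole sequence converges.
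\end{proof}

\subsection{Random spectra}

We realize all $a(N)$ on one probability space and put $\ga_N=\theta N$. Averaging \eqref{eq_factorization} over $\mu_N$ gives
\begin{equation}\label{eq_averaged}
\Bigl|\Phi_N(t_1,\dots,t_k)-\E\prod_{j=1}^k\phi_{a(N)}(t_j)\Bigr|\le\sqrt{\frac{k(k-1)}{2(N-1)(N-k+1)}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that the weak LLN holds. Every subsequence has a further subsequence along which \eqref{eq_LLN} holds almost surely. By \eqref{eq_rank_one} and Proposition \ref{prop_deterministic}(i), it follows that
\[
\sup_{t\in K}\bigl|\phi_{a(N)}(t)-e^{-\ga L}\phi^\ga_\rho(t)\bigr|\to0\quad\text{in probability}
\]
for each compact $K\subset\R\setminus\{0\}$, and for each compact $K\subset\R$ if $L=0$. All these functions are bounded by $1$, so \eqref{eq_averaged} yields \eqref{eq_main}. In particular, $\{\mu_N\}$ is Fourier--appropriate.

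Conversely, suppose that $\{\mu_N\}$ is Fourier--appropriate. Since $\phi_a(-t)=\overline{\phi_a(t)}$, the case $k=2$ of \eqref{eq_averaged} gives
\[
\E\bigl|\phi_{a(N)}(t)-\phi(t)\bigr|^2\le\bigl|\Phi_N(t,-t)-|\phi(t)|^2\bigr|+2\bigl|\Phi_N(t)-\phi(t)\bigr|+\frac1{N-1}
\]
for almost every $t>0$. Hence $\phi_{a(N)}\to\phi$ in $L^2(\mathbb P\otimes e^{-t}dt)$. By Fubini's theorem, every subsequence has a further subsequence along which, almost surely, $\phi_{a(N)}(t)\to\phi(t)$ for almost every $t>0$. Along it, Proposition \ref{prop_deterministic}(iii) shows that \eqref{eq_LLN} holds almost surely. The pair $(\rho,L)$ is determined by $\phi$, so it is non-random and does not depend on the subsequence. Therefore \eqref{eq_LLN} holds in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_random}]
Suppose that $\rho_N\to\rho$ in distribution in $\Plog$. Skorokhod's representation, Proposition \ref{prop_deterministic}(i), and \eqref{eq_averaged} give the stated limits of $\Phi_N$. These limits are continuous.

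Conversely, consider the random measures $\nu_N=\M_{\ga_N}\rho_N$. The measure $\E\nu_N$ has characteristic function $\Phi_N(t)$, so $\{\E\nu_N\}$ is tight by L\'evy's theorem. Hence the laws of $\nu_N$ are tight. Given a subsequence, choose a further one along which $\nu_N$ converges in distribution to a random probability measure $\nu$.

For each $N$, the map from ordered $N$--tuples to $\nu_N$ is continuous and injective, so it has a Borel inverse on its image. By Skorokhod's representation we may therefore realize the $a(N)$ so that $\nu_N\to\nu$ almost surely. Apply Proposition \ref{prop_deterministic}(iii) with $\phi$ the characteristic function of $\nu$. The defect is zero because $\phi(0+)=1$. So along this subsequence $\rho_N$ converges almost surely in $\Plog$ to some random $\rho$.

By the first part of the proof, the limits of $\Phi_N$ prescribe all joint moments of the bounded variables $\phi^\ga_\rho(t)$, $t\in\mathbb Q$, and of their conjugates. These are countably many continuous functions of $\rho$ that separate the points of the Polish space $\Plog$. Hence the law of $\rho$ does not depend on the subsequence.
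\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_moments}]
Put $u_l=\E[\xi_1^l\mid a(N)]$. Taking $c_i=1-za_i$ in \eqref{eq_dirichlet}, we get
\begin{equation}\label{eq_u_p}
\sum_{l\ge0}\frac{(\ga_N)_l}{l!}u_lz^l=\exp\Bigl(\ga_N\sum_{k\ge1}\frac{p_k^Nz^k}k\Bigr),
\end{equation}
where $(x)_l=x(x+1)\cdots(x+l-1)$. So the $u_l$ and the $p^N_k$ are polynomials in each other, with convergent coefficients. The LLN in the sense of moments says that each $p^N_k$ tends to a constant in every $L^r$, $r<\infty$. It is therefore equivalent to the same property of the $u_l$.

The first condition in \eqref{eq_two_conditions} says that all cumulants of $\xi_1$ converge, that is, all $\E\xi_1^l=\E u_l$ converge. The LLN implies this, so we assume it from now on. By Jensen's inequality each $u_l$ is then bounded in every $L^r$. The LLN thus becomes equivalent to $\Var u_l\to0$ for all $l$. Apply Theorem \ref{thm_correlation} repeatedly, conditionally on $a(N)$, and then use H\"older's inequality. This gives
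\begin{equation}\label{eq_joint_moments}
\E\bigl[\xi_1^{l_1}\cdots\xi_k^{l_k}\bigr]=\E[u_{l_1}\cdots u_{l_k}]+O(1/N).
\end{equation}
In particular, $C_{p,q}:=\Cov(\xi_1^p,\xi_2^q)=\Cov(u_p,u_q)+O(1/N)$. As formal power series,
\[
\ln\frac{\Phi_N(t_1,t_2)}{\Phi_N(t_1)\Phi_N(t_2)}=\ln\Bigl(1+\frac1{\Phi_N(t_1)\Phi_N(t_2)}\sum_{p,q\ge1}C_{p,q}\frac{(\ii t_1)^p(\ii t_2)^q}{p!\,q!}\Bigr).
\]
So $(-1)^l\pa_1^l\pa_2^l\ln\Phi_N(0,0)-C_{l,l}$ is a finite sum of bounded multiples of covariances $C_{p,q}$ with $\min(p,q)<l$. If $\Var u_p\to0$ for all $p<l$, these covariances tend to $0$ by the Cauchy--Schwarz inequality. In that case
\[
(-1)^l\pa_1^l\pa_2^l\ln\Phi_N(0,0)=\Var u_l+o(1).
\]
Induction on $l$ proves the equivalence.

When the LLN holds, \eqref{eq_joint_moments} shows that the joint moments of $\xi_1,\dots,\xi_k$ factorize in the limit. Hence all their mixed cumulants tend to $0$. The limits $\bar u_l$ of $u_l$ satisfy $\sum_l\bar u_lz^l/l!=\exp(\sum_l\kappa_lz^l/l)$. Together with the limit of \eqref{eq_u_p}, this is the relation between moments and $\ga$--cumulants in \cite[Theorem 3.11]{BCG}.
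\end{proof}

\section{Correlations of the diagonal entries}\label{sec_proof_correlation}

This section proves Theorems \ref{thm_correlation} and \ref{thm_factorization}. We fix $\theta>0$, $N\ge2$, and a deterministic top row $a$.

\subsection{Diagonalization of one step}

Let $w\sim\Dir_N(\theta)$ be the vector used in the step from $a$ to $y^{N-1}$. We use $w_1,\dots,w_{N-1}$ as coordinates on the simplex, so that $w_N=1-\sum_{i<N}w_i$. Let $\V_n\subset L^2(\Dir_N(\theta))$ be the space of polynomials of degree at most $n$ that are orthogonal to all polynomials of degree less than $n$. Then $L^2(\Dir_N(\theta))=\bigoplus_{n\ge0}\V_n$. Let $T$ be the operator that multiplies $\V_n$ by
\[
\omega_n=(-1)^n\frac{(\theta)_n}{((N-1)\theta)_n}.
\]
We have $\omega_0=1$, and for $n\ge1$
\begin{equation}\label{eq_gap}
|\omega_n|=\frac1{N-1}\prod_{j=1}^{n-1}\frac{\theta+j}{(N-1)\theta+j}\le\frac1{N-1}.
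\end{equation}
The operator $T$ does not depend on $a$, which is why our estimates are uniform in the spectrum.

\begin{prop}\label{prop_funk}
If $g(\xi_1)$ is square-integrable, then
\begin{equation}\label{eq_funk}
\E[g(\xi_1)\mid w]=T\bigl[g(a\cdot w)\bigr].
\end{equation}
\end{prop}
\begin{proof}
{\bf Step 1.} We recall Appell's basis of $\V_n$, see \cite{DX}. Put $W=\prod_{i=1}^Nw_i^{\theta-1}$. For $\alpha\in\Z_{\ge0}^{N-1}$ with $|\alpha|=n$ define
\[
U_\alpha=W^{-1}\pa^\alpha\bigl(Ww^\alpha w_N^n\bigr),\qquad w^\alpha=w_1^{\alpha_1}\cdots w_{N-1}^{\alpha_{N-1}}.
\]
This is a polynomial of degree at most $n$. For $f$ smooth on the closed simplex, integration by parts gives
\begin{equation}\label{eq_parts}
\E[U_\alpha f]=(-1)^n\,\E\bigl[w^\alpha w_N^n\,\pa^\alpha f\bigr].
\end{equation}
There are no boundary terms. Indeed, if $\alpha'\le\alpha-e_i$, then every term of $\pa^{\alpha'}(Ww^\alpha w_N^n)$ contains $w_i$ and $w_N$ with exponents at least $\theta>0$, and the other variables with exponents at least $\theta-1$.

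By \eqref{eq_parts}, $U_\alpha$ is orthogonal to every monomial of degree at most $n$ other than $w^\alpha$, and it is not orthogonal to $w^\alpha$. Hence the $U_\alpha$ with $|\alpha|=n$ form a basis of $\V_n$.

\smallskip
{\bf Step 2.} We show that for $c_1,\dots,c_N>0$
\begin{equation}\label{eq_intertwining}
T\bigl[(c\cdot w)^{-(N-1)\theta}\bigr]=\Bigl(\prod_{i=1}^Nc_i^{-\theta}\Bigr)(c^{-1}\cdot w)^{-\theta}.
\end{equation}
For any $p$, formula \eqref{eq_parts} gives
\begin{equation}\label{eq_coefficient}
\E\bigl[U_\alpha\,(c\cdot w)^{-p}\bigr]=(p)_n\prod_{i<N}(c_i-c_N)^{\alpha_i}\cdot\E\bigl[w^\alpha w_N^n(c\cdot w)^{-p-n}\bigr].
\end{equation}
Apply Lemma \ref{lem_euler} with the parameters $(\theta+\alpha_1,\dots,\theta+\alpha_{N-1},\theta+n)$, whose sum is $N\theta+2n$:
\[
\E\bigl[w^\alpha w_N^n(c\cdot w)^{-(N-1)\theta-n}\bigr]=\prod_{i=1}^Nc_i^{-\theta}\prod_{i<N}(c_ic_N)^{-\alpha_i}\cdot\E\bigl[w^\alpha w_N^n(c^{-1}\cdot w)^{-\theta-n}\bigr].
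\]
Note that $(c_i-c_N)/(c_ic_N)=-(c_i^{-1}-c_N^{-1})$. Use \eqref{eq_coefficient} once for $c$ with $p=(N-1)\theta$, and once for $c^{-1}$ with $p=\theta$. We obtain
\[
\omega_n\,\E\bigl[U_\alpha\,(c\cdot w)^{-(N-1)\theta}\bigr]=\prod_{i=1}^Nc_i^{-\theta}\cdot\E\bigl[U_\alpha\,(c^{-1}\cdot w)^{-\theta}\bigr].
\]
So the two sides of \eqref{eq_intertwining} have the same inner product with every $U_\alpha$, and they are equal.

\smallskip
{\bf Step 3.} For small real $z$ put $g_z(x)=(1-zx)^{-(N-1)\theta}$ and $c_i=1-za_i>0$. Then $g_z(a\cdot w)=(c\cdot w)^{-(N-1)\theta}$. Given $w$, the variable $\xi_1$ is a diagonal entry of the corners process with top row $y^{N-1}$. So it has the law of $y^{N-1}\cdot w'$ with $w'\sim\Dir_{N-1}(\theta)$. By \eqref{eq_dirichlet} and \eqref{eq_step},
\[
\E[g_z(\xi_1)\mid w]=\prod_{j=1}^{N-1}(1-zy^{N-1}_j)^{-\theta}=\Bigl(\sum_{i=1}^Nw_i\prod_{j\ne i}c_j\Bigr)^{-\theta}.
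\]
This is the right-hand side of \eqref{eq_intertwining}, so \eqref{eq_funk} holds for $g_z$.

Let $\nu$ be the common law of $\xi_1$ and $a\cdot w$. Both sides of \eqref{eq_funk} are linear contractions in $g\in L^2(\nu)$. Differentiating at $z=0$ shows that the closed span of the $g_z$ contains all polynomials. These are dense in $L^2(\nu)$, since $\nu$ has compact support.
\end{proof}

\subsection{Proofs of Theorems \ref{thm_correlation} and \ref{thm_factorization}}

\begin{proof}[Proof of Theorem \ref{thm_correlation}]
By the Markov property, the left-hand side of \eqref{eq_funk} equals $\E[g(\xi_1)\mid y^{N-1}]$. So Proposition \ref{prop_funk} and \eqref{eq_gap} give
\begin{equation}\label{eq_one_step}
\Var\E[g(\xi_1)\mid y^{N-1}]\le\frac{\Var g(\xi_1)}{(N-1)^2}.
\end{equation}
Put $V_j=\E\Var(g(\xi_1)\mid y^j)$, so that $V_N=\Var G$. For $j\ge2$, apply \eqref{eq_one_step} to the process with top row $y^j$ and average over $y^j$. The law of total variance gives $V_j-V_{j-1}\le V_j/(j-1)^2$. Therefore, for $1\le m<N$,
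\[
V_m\ge V_N\prod_{j=m+1}^N\frac{j(j-2)}{(j-1)^2}=\frac{N(m-1)}{m(N-1)}\,V_N,
\]
and
\begin{equation}\label{eq_many_steps}
\Var\E[g(\xi_1)\mid y^m]=V_N-V_m\le\frac{N-m}{m(N-1)}\,\Var G.
\end{equation}

Take $m=N-k$. By exchangeability we may assume that $F=f(\xi_{m+1},\dots,\xi_N)$ and $G=g(\xi_1)$. Then $F$ is a function of $y^m,\dots,y^N$, so $\E[FG]=\E\bigl[F\,\E[G\mid y^m]\bigr]$ by the Markov property. The Cauchy--Schwarz inequality and \eqref{eq_many_steps} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_factorization}]
Put $F_j=\exp(\ii t_1\xi_1+\dots+\ii t_j\xi_j)$ and $q_j=\phi_a(t_j)$. Then $\Var e^{\ii t_j\xi_j}=1-|q_j|^2$ and $\Var F_j\le1$. We have the telescoping sum
\[
\E F_k-\prod_{j=1}^kq_j=\sum_{j=1}^{k-1}\bigl(\E F_{j+1}-q_{j+1}\E F_j\bigr)\prod_{l=j+2}^kq_l.
\]
Apply Theorem \ref{thm_correlation} to each term and then the Cauchy--Schwarz inequality:
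\[
\Bigl|\E F_k-\prod_{j=1}^kq_j\Bigr|^2\le\Bigl(\sum_{j=1}^{k-1}\frac j{(N-1)(N-j)}\Bigr)\Bigl(\sum_{j=1}^{k-1}\bigl(1-|q_{j+1}|^2\bigr)\prod_{l=j+2}^k|q_l|^2\Bigr).
\]
The first factor is at most $\frac{k(k-1)}{2(N-1)(N-k+1)}$. The second equals $1-\prod_{l=2}^k|q_l|^2\le1$.
\end{proof}

\section{Appendix: Sharpness of the criterion}\label{sec_appendix}

Three examples explain the form of Theorem \ref{thm_main}.

\smallskip
\emph{One variable is not enough.} Let $\rho\in\Plog$ not be a point mass, and let $a_1=\dots=a_N$ be a single random variable with law $\M_\ga\rho$. Then $\Phi_N(t)=\phi^\ga_\rho(t)$ for all $N$. Yet $\rho_N$ is a point mass at a random location, so no LLN holds. Thus condition (b) of Definition \ref{df_appropriate} is needed.

\smallskip
\emph{Every defect occurs.} The tuples $(0,\dots,0,e^{LN})$ satisfy a weak LLN with limit $\delta_0$ and defect $L$. For them $\Phi_N(t)\to e^{-\ga L}$ for all $t\ne0$.

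\smallskip
\emph{The logarithmic moment cannot be omitted.} Take deterministic tuples with tight empirical measures, and move one particle of each to $e^{N^2}$. This does not affect whether the empirical measures converge weakly, or to which limit. By Proposition \ref{prop_deterministic}(ii) and \eqref{eq_factorization}, $\Phi_N(t_1,\dots,t_k)\to0$ at every non-zero point of $\R^k$, for every $k$. Hence no condition on the pointwise limits of the $\Phi_N$ can characterize weak convergence alone, and the case $\phi=0$ has to be excluded.

\end{document}
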